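\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frf}{\mathfrak{f}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bgr}{\mathbf{gr}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pois}{Pois}
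\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{The top degrees of the stable homology of $\Aut(F_n)$\\
with coefficients in Jacobi diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The automorphism group of the free group $F_n$ acts on the space of Jacobi
diagrams of degree $d$ on $n$ arcs, and the stable homology with these
coefficients lies in degrees at most $2d$. We prove the recent conjecture that
it vanishes in degree $2d$ for every $d\ge1$. We also compute it in degrees
$2d-1$ and $2d-2$, and show that for each fixed $t\ge1$ its dimension in degree
$2d-t$ is asymptotic to $d^{t-1}/(t-1)!$.
\end{abstract}

\section{Introduction}
The space of Jacobi diagrams of degree $d$ on $n$ arcs is
\[A_d(n)=\frac{\Q\{\text{uni-trivalent graphs with $2d$ vertices on $n$ oriented arcs}\}}
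{(\text{STU relations})},\]
where the univalent vertices lie on the arcs and each component of a graph has
at least one of them. These spaces form the target of the Kontsevich integral
(see \cite{BN}). Habiro and Massuyeau \cite{HM} extended that invariant to
bottom tangles in handlebodies. Their construction yields an action of the
automorphism group $\Aut(F_n)$ of the free group on $A_d(n)$, which was
studied in detail by Katada \cite{K1,K2}. By adding an empty arc one passes from
$n$ to $n+1$, and so obtains the \emph{stable homology}
\[H^\st_i(A_d)=\varinjlim_n H_i\bigl(\Aut(F_n),A_d(n)\bigr).\]

The stable homology of $\Aut(F_n)$ was determined by Galatius \cite{G} for
trivial coefficients. It is also known for tensor powers of the abelianization
of $F_n$ and of its dual (see \cite{DV,D,RW}). The module $A_d(n)$ is an
iterated extension of summands of such tensor powers, but the action on it does
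not factor through $GL_n(\Z)$ in general, and the extensions cause much
cancellation. The groups $H^\st_i(A_d)$, which vanish for $i>2d$, are the
subject of the recent preprint \cite{S}. There the following is proposed, and
verified for $d\le4$.

\begin{conj}[{\cite[Conjecture 4.7]{S}}]\label{conj}
We have $H^\st_{2d}(A_d)=0$ for every $d\ge1$.
\end{conj}

In this paper we prove this conjecture (Theorem \ref{thm:top}). We then go
below the top degree. For the next two degrees we obtain
(Theorem \ref{thm:next})
\[\dim H^\st_{2d-1}(A_d)=1\quad(d\ge2),\qquad
\dim H^\st_{2d-2}(A_d)=2\Bigl\lfloor\frac{d-3}2\Bigr\rfloor\quad(d\ge3),\]
and for any fixed $t\ge2$ we show (Theorem \ref{thm:asymp}) that
\[\dim H^\st_{2d-t}(A_d)=\frac{d^{t-1}}{(t-1)!}+O(d^{t-2})\qquad(d\to\infty).\]
By extension of scalars, the same holds over any field of characteristic zero.

The starting point is a theorem of Djament \cite{D}, which reduces the problem
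to a complex of diagrams with colored legs. We compare this complex with the
homology of the configuration spaces of $\R^3$. That graph complexes of this kind
are related to configuration spaces goes back to Kontsevich \cite{Ko}. From
\v{S}evera and Willwacher \cite{SW}, who work in the plane, we take the idea of
regarding such a complex as the Chevalley--Eilenberg complex of a Lie algebra of
connected graphs containing the infinitesimal braids. In our case only trivalent
graphs occur, and the connected graphs have more cohomology than the braids
provide. The main work is to bound the contribution of this extra part.

We fix notation in \S\ref{sec:notation} and collect known results in
\S\ref{sec:review}. The main theorems are stated in \S\ref{sec:main}, where
Conjecture \ref{conj} is also proved. The other two theorems need more
preparation and are proved in \S\ref{sec:proof}. In \S\ref{sec:one} we exhibit
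further classes, which show that the exact formulas do not extend in the
obvious way to degree $2d-3$.

\section{Notation and diagrammatic setup}\label{sec:notation}
A \emph{Jacobi diagram} is a finite graph whose vertices are univalent
(called \emph{legs}) or trivalent, with a cyclic order of the half-edges at each
trivalent vertex, and with at least one leg on each connected component. Its
\emph{degree} $d$ is half the number of vertices. We always write $t$ for the
number of trivalent vertices, so there are $2d-t$ legs. A connected diagram with
first Betti number $g$ has $t+2-2g$ legs. Let $J_d(m)$ be the $\Q$-vector space
spanned by the diagrams of degree $d$ with legs numbered $1,\ldots,m$, modulo
the AS and IHX relations.

We use the description of $A_d$ by Lie algebras, following Powell \cite{Po} and
Vespa \cite{V}. Let $\bL$ be the linear category with objects $0,1,2,\ldots$ in
which $\bL(m,m')$ is the multilinear part of
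$\Lie(z_1,\ldots,z_m)^{\otimes m'}$, composition being substitution. Gluing
rooted binary trees to the legs makes $J_d$ a functor on $\bL$. Let $\Phi(\frg)$
be a functor of a Lie algebra $\frg$, built from $\frg$ and its enveloping
algebra $U\frg$ by direct sums, tensor products and exterior powers. The
multilinear parts $\Phi[m]$ of $\Phi(\Lie(z_1,\ldots,z_m))$ form a contravariant
functor on $\bL$, and we put
\[\langle\Phi\rangle_d=\Phi[-]\otimes_{\bL}J_d.\]
For $\Phi=\frg^{\otimes m}$ the functor $\Phi[-]=\bL(-,m)$ is projective, and
$\langle\Phi\rangle_d=J_d(m)$. For $\Phi=(U\frg)^{\otimes n}$, a basis of
$\Phi[m]$ is given by the arrangements of $1,\ldots,m$ along $n$ arcs, and the
tensor product imposes the STU relations. Thus
\[A_d(n)=\bigl\langle(U\frg)^{\otimes n}\bigr\rangle_d.\]

Let $\bgr$ be the category of finitely generated free groups. A homomorphism
$F_n\to F_{n'}$ is a list of $n$ words in $n'$ letters. Evaluating these words
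in the cocommutative Hopf algebra $U\frg$ gives a map
$(U\frg)^{\otimes n'}\to(U\frg)^{\otimes n}$. In this way $F_n\mapsto A_d(n)$
becomes a contravariant functor on $\bgr$. It is polynomial, since a diagram
meets at most $2d$ arcs. This functor structure gives the action of $\Aut(F_n)$
and the stabilization maps.

\begin{defn}
Let $C_d(n)=\langle\Lambda(\frg^{\oplus n})\rangle_d$, with the
Chevalley--Eilenberg differential $\partial$ of $\frg^{\oplus n}$, and let
$C(n)=\bigoplus_{d\ge0}C_d(n)$.
\end{defn}

The space $C(n)$ is spanned by diagrams whose legs are ordered and colored by
$1,\ldots,n$, a change of the order acting by its sign. The differential is a
signed sum over all pairs of legs of the same color. It joins the two legs at a
new trivalent vertex, to which it attaches one new leg of that color. Hence
$\partial$ preserves $d$ and raises $t$ by one. \emph{We grade $C(n)$ by $t$},
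and write $H^t$ for its cohomology. The differential also preserves the set of
colors occurring in a diagram, which we call its \emph{support}. The symmetric
group $\frS_n$ acts by permuting the colors.

To keep track of signs we write diagrams in index notation. Each edge gets an
index, a trivalent vertex is written $f_{abc}$, and a leg of color $i$ is written
$\theta_i^a$. The $\theta$'s anticommute, while AS and IHX say that $f$ is
totally antisymmetric and satisfies the Jacobi identity. We normalize the
overall sign of $\partial$ so that
\begin{equation}\label{eq:partial}
\partial=\frac12\sum_{i=1}^n f_{abc}\,\theta_i^c\,
\frac{\partial}{\partial\theta_i^b}\frac{\partial}{\partial\theta_i^a}.
\end{equation}
Substituting for $f$ the structure constants of a metrized Lie algebra in an
orthonormal basis gives its \emph{weight system}.

Under disjoint union, $C(n)$ is the free graded-commutative algebra
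$\Sym K(n)$ on the subcomplex $K(n)$ spanned by the connected diagrams. (The
number of legs has the same parity as $t$.) The first connected diagrams are the
chord, the tripod and the bubble:
\[x_{ij}=\theta_i^a\theta_j^a,\qquad
y_{ijk}=f_{abc}\,\theta_i^a\theta_j^b\theta_k^c,\qquad
\beta_{ij}=f_{abe}f_{abc}\,\theta_i^e\theta_j^c.\]
Here $x_{ij}$ and $\beta_{ij}$ are antisymmetric in the colors, and $y_{ijk}$ is
symmetric. A diagram with an edge from a vertex to itself is zero by AS. So the
$x_{ij}$ with $i<j$ form a basis of $K^0(n)$, and the $y_{ijk}$ with
$i\le j\le k$ form a basis of $K^1(n)$. For distinct $i,j,k,l$, formula
\eqref{eq:partial} gives
\begin{equation}\label{eq:small}
\begin{gathered}
\partial x_{ij}=\partial(x_{ij}x_{kl})=0,\qquad
\partial(x_{ij}x_{jk})=y_{ijk},\\
\partial(x_{ij}^2)=-y_{iij}-y_{ijj},\qquad \partial y_{iij}=\beta_{ij}.
\end{gathered}
\end{equation}
Finally we put $\tau_i=y_{iii}$, an element with $d=2$ and $t=1$.

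\section{Review on functor homology and configuration spaces}\label{sec:review}
Let $\fra$ be the functor $G\mapsto G^{\mathrm{ab}}\otimes\Q$ on $\bgr$.

\begin{thm}[Djament \cite{D}]\label{thm:djament}
For a polynomial contravariant functor $A$ from $\bgr$ to $\Q$-vector spaces,
\[\varinjlim_n H_i\bigl(\Aut(F_n),A(F_n)\bigr)\cong
\bigoplus_{s\ge0}\Tor^{\bgr}_{i-s}(A,\Lambda^s\fra).\]
\end{thm}

Finite complexes made from the spaces $J_d(m)$ are also used for the
computations in \cite{S}. We derive the form that we need.

\begin{prop}\label{prop:model}
For $n\ge2d$ and any $t\in\Z$, we have
$H^\st_{2d-t}(A_d)\cong H^t\bigl(C_d(n)\bigr)_{\frS_n}$.
\end{prop}
\begin{proof}
Let $B(G)=\bigoplus_{m\ge1}\Q[G^m]$ be the bar complex of a group $G$ without its
term of degree $0$. For free $G$ its homology is $\fra(G)$, in degree $1$. The
functor $G\mapsto\Q[G^m]=\Q[\Hom(F_m,G)]$ is projective, and its tensor product
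with $A_d$ over $\bgr$ is $A_d(m)$. By the K\"unneth formula,
$(B^{\otimes s})_{\frS_s}$ is a projective resolution of $\Lambda^s\fra$
shifted by $s$. Hence Theorem \ref{thm:djament} gives
\[H^\st_i(A_d)\cong\bigoplus_{s\ge0}
H_i\bigl(\langle B(U\frg)^{\otimes s}\rangle_d\bigr)_{\frS_s},\]
where $B(U\frg)=\bigoplus_{m\ge1}(U\frg)^{\otimes m}$ is the corresponding bar
complex of $U\frg$.

Antisymmetrization $\Lambda^{\ge1}\frg\to B(U\frg)$ is a natural
quasi-isomorphism \cite[Chapter XIII]{CE}. Taking $s$-th tensor powers and
multilinear parts, we get an $\frS_s$-equivariant quasi-isomorphism of
non-negatively graded complexes of contravariant functors on $\bL$. By the
Poincar\'e--Birkhoff--Witt theorem, all their terms are direct sums of summands
of the functors $\bL(-,m)$. So the map is a homotopy equivalence, and it remains
a quasi-isomorphism after tensoring with $J_d$. Now
$\langle(\Lambda^{\ge1}\frg)^{\otimes s}\rangle_d$ is the part of $C_d(n)$ with
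support $\{1,\ldots,s\}$, and it is zero for $s>2d$. Decomposing $C_d(n)$ by
supports finishes the proof.
\end{proof}

Next let $R(n)$ be the commutative algebra with generators
$\omega_{ij}=-\omega_{ji}$ ($1\le i\ne j\le n$) and the \emph{Arnold relations}
\[\omega_{ij}^2=0,\qquad
\omega_{ij}\omega_{jk}+\omega_{jk}\omega_{ki}+\omega_{ki}\omega_{ij}=0
\quad(i,j,k\text{ distinct}).\]
It is the cohomology ring of the space of $n$ distinct ordered points in
$\R^3$. Let $\omega_{ij}$ act on the polynomial ring $\Q[x]=C^0(n)$ by
$D_{ij}=\partial/\partial x_{ij}$, where $D_{ji}=-D_{ij}$. Then the graded dual
of $R(n)$ is the space
\[Z(n)=\bigoplus_{k\ge0}Z_k(n)\subset\Q[x]\]
of polynomials annihilated by the Arnold relations.

Let $\Pois_k(n)$ be the part with $k$ brackets of the multilinear part of the
free Poisson algebra $\Sym\Lie(z_1,\ldots,z_n)$. A product of Lie monomials in it
is a forest $\varphi$ of planar binary trees with leaves $1,\ldots,n$. Put
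\[z(\varphi)=\prod_v\ \sum_{i\in L_v,\ j\in R_v}x_{ij},\]
where $v$ runs over the inner vertices of $\varphi$, and $L_v$ and $R_v$ are the
sets of leaves of the left and right branches at $v$.

\begin{thm}[Cohen \cite{C}; see \cite{Si} for the explicit pairing]\label{thm:cohen}
The monomials $\omega_{i_1j_1}\cdots\omega_{i_kj_k}$ with $i_r<j_r$ and
$j_1<\cdots<j_k$ form a basis of $R(n)$. The map $\varphi\mapsto z(\varphi)$
defines an $\frS_n$-equivariant isomorphism $\Pois_k(n)\cong Z_k(n)$.
\end{thm}

This basis is a PBW basis in the sense of Priddy \cite{Pr}, so $R(n)$ is a Koszul
algebra. Its quadratic dual is the enveloping algebra of the graded Lie algebra
$\frp_n$ of infinitesimal braids (cf.\ \cite{CG}). This has generators
$x_{ij}=-x_{ji}$ of degree $1$ and relations
\begin{equation}\label{eq:braid}
[x_{ij},x_{kl}]=0,\qquad[x_{ij},x_{jk}]=[x_{jk},x_{ki}]
\qquad(i,j,k,l\text{ distinct}).
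\end{equation}
Koszul duality says that \emph{the homology of the Chevalley--Eilenberg complex
of $\frp_n$ is $Z(n)$}, lying in the polynomial ring on the generators.

We need the coinvariants of $Z(n)$ under the subgroup $\frS_{n-s}$ that fixes
$1,\ldots,s$.

\begin{lem}\label{lem:coinv}
For $n\ge k+s$, there is an $\frS_s$-equivariant isomorphism
\[Z_k(n)_{\frS_{n-s}}\cong
\bigoplus_{r\ge0}\Pois_r(s)\otimes\Q[u_1,\ldots,u_s]_{k-r}.\]
In particular $Z_k(n)_{\frS_n}=0$ for $k\ge1$, and the dimension is $O(k^{s-1})$
for fixed $s\ge1$.
\end{lem}
\begin{proof}
Passing to coinvariants amounts to replacing $z_{s+1},\ldots,z_n$ by a single
letter $\xi$. Put $z_i^{(e)}=[\cdots[[z_i,\xi],\xi],\ldots,\xi]$, with $e$ copies
of $\xi$. By Lazard elimination, $\Lie(\xi,z_1,\ldots,z_s)$ is the direct sum of
$\Q\xi$ and the free Lie algebra on the $z_i^{(e)}$. So the coinvariants have the
basis
\begin{equation}\label{eq:basis}
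\xi^{e_0}\,m\bigl(z_1^{(e_1)},\ldots,z_s^{(e_s)}\bigr),
\end{equation}
where $m$ runs over a monomial basis of $\Pois_r(s)$, $e_1+\cdots+e_s=k-r$, and
$e_0=n-s-k+r$. We send this element to $m\otimes u_1^{e_1}\cdots u_s^{e_s}$.
\end{proof}

\section{Main theorems}\label{sec:main}
We write $h_t(d)=\dim H^\st_{2d-t}(A_d)$ for $d\ge1$. Our first theorem is
Conjecture \ref{conj}.

\begin{thm}\label{thm:top}
For every $d\ge1$, we have $H^\st_{2d}(A_d)=0$.
\end{thm}
\begin{proof}
The operator $\partial$ has order two and kills $1$ and the $x_{ij}$. Hence
\eqref{eq:small} gives, for $F\in\Q[x]$,
\[\partial F=\sum_{i<j<k}y_{ijk}\,(D_{ij}D_{jk}+D_{jk}D_{ki}+D_{ki}D_{ij})F
-\frac12\sum_{i<j}(y_{iij}+y_{ijj})\,D_{ij}^2F.\]
As $C^1(n)$ is a free $\Q[x]$-module on the tripods, $\partial F$ vanishes
exactly when $F$ is annihilated by the Arnold relations. Thus
$H^0(C_d(n))=Z_d(n)$, and the theorem follows from Proposition \ref{prop:model}
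and Lemma \ref{lem:coinv}.
\end{proof}

\begin{ex}
For $d=2$, the coinvariants of $C^0_2(n)$ are spanned by $x_{12}^2$ and
$x_{12}x_{23}$, because the transposition $(1\,2)$ changes the sign of
$x_{12}x_{34}$. Their differentials are the independent elements $-2y_{112}$ and
$y_{123}$. The remaining tripod $\tau_1$ gives a class in $H_3^\st(A_2)$. This
agrees with \cite[Theorem 4.8]{S}, according to which $H^\st_*(A_2)$ is
one-dimensional and lies in degree $3$.
\end{ex}

We shall see that the products of elements of $Z(n)$ with tripods $\tau_i$ are
independent cohomology classes. The $\frS_n$-module
$\Lambda^t(\tau_1,\ldots,\tau_n)$ is induced from the sign of $\frS_t$ times the
trivial character of $\frS_{n-t}$. By Lemma \ref{lem:coinv}, the space
$\bigl(Z_{d-2t}(n)\otimes\Lambda^t(\tau_1,\ldots,\tau_n)\bigr)_{\frS_n}$ therefore
has dimension
\begin{equation}\label{eq:b}
b_t(d)=\sum_{r\ge0}\dim\bigl(\Pois_r(t)\otimes\Q[u_1,\ldots,u_t]_{d-2t-r}
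\otimes\sgn\bigr)_{\frS_t}
\end{equation}
for large $n$. The next two theorems say that these classes give everything when
$t\le2$, and everything up to lower order when $t$ is arbitrary.

\begin{thm}\label{thm:next}
We have $h_t(d)=b_t(d)$ for $t=1,2$. Explicitly,
\[h_1(d)=1\quad(d\ge2),\qquad
h_2(d)=2\Bigl\lfloor\frac{d-3}2\Bigr\rfloor\quad(d\ge3),\]
and both vanish for smaller $d$. For $d\ge2$, the space $H^\st_{2d-1}(A_d)$ is
spanned by the class of
\[\tau_1\prod_{j=2}^{d-1}(x_{1j}+x_{2j}+\cdots+x_{j-1,j}).\]
\end{thm}

\begin{thm}\label{thm:asymp}
For each fixed $t\ge2$, we have $0\le h_t(d)-b_t(d)=O(d^{t-2})$ and
\[h_t(d)=\frac{d^{t-1}}{(t-1)!}+O(d^{t-2})\qquad(d\to\infty).\]
\end{thm}

\section{Proof of Theorem \ref{thm:next} and Theorem \ref{thm:asymp}}\label{sec:proof}
\subsection{Preliminaries on connected diagrams}
For homogeneous $P,Q\in K(n)$, let $[P,Q]$ be $(-1)^{t(P)}$ times the part of
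$\partial(PQ)$ in which a leg of $P$ is joined to a leg of $Q$. By
\eqref{eq:partial},
\begin{equation}\label{eq:bracket}
[P,Q]=\pm\sum_i f_{abc}\,\theta_i^c\,
\frac{\partial P}{\partial\theta_i^a}\frac{\partial Q}{\partial\theta_i^b},
\end{equation}
with a sign depending only on the parities of $P$ and $Q$. Since $\partial$ has
order two and square zero, $K(n)$ is a differential graded Lie algebra for the
degree $t+1$, and $C(n)$ is its Chevalley--Eilenberg complex. The support of
$[P,Q]$ is the union of the supports of $P$ and $Q$, and $[P,Q]=0$ if these are
disjoint.

The space $K(n)$ is also graded by the first Betti number. The bracket adds Betti
numbers, and the differential raises the Betti number by one. In particular the
trees span a Lie subalgebra, which contains no non-zero coboundary of $K(n)$.

By \eqref{eq:small} the chords satisfy the relations \eqref{eq:braid}. So we have
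a homomorphism $\frp_n\to K(n)$, whose image consists of closed linear
combinations of trees. For a color $s$, let $\frf_s\subset\frp_n$ be the
subalgebra generated by the $x_{is}$. Let $T_s^r$ be the span of the trees with
at least $r$ legs of color $s$.

\begin{lem}\label{lem:braid}
The map $\frf_s\to T_s^1/T_s^2$ is bijective, and the map $\frp_n\to H(K(n))$ is
injective. Regarding $\frp_n$ as a subspace of $K(n)$, we have
$\frp_n\cap T_s^2=0$.
\end{lem}
\begin{proof}
A tree with exactly one leg of color $s$ is a rooted tree. Hence, as a graded
vector space, $T_s^1/T_s^2$ is the free graded Lie algebra on the $n-1$ odd
letters $\theta_i$, $i\ne s$. Moreover $T_s^2$ is an ideal of the Lie algebra
$T_s^1$, and the bracket of two trees in the quotient is, up to sign, obtained by
joining their roots. So the quotient is generated by the $x_{is}$, and
$\frf_s\to T_s^1/T_s^2$ is onto. As $\frf_s$ has $n-1$ odd generators, the map is
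bijective by a comparison of dimensions in each degree.

The relations \eqref{eq:braid} show that $\frf_s$ is an ideal of $\frp_n$ with
quotient $\frp_{n-1}$. The quotient map corresponds to the homomorphism
$K(n)\to K(n-1)$ that kills all diagrams containing the color $s$. Assume by
induction that $\frp_{n-1}\to K(n-1)$ is injective. If the image of $P\in\frp_n$
lies in $T_s^2$, then $P\in\frf_s$, and so $P=0$ by the first assertion. This
proves that $\frp_n\to K(n)$ is injective and that $\frp_n\cap T_s^2=0$. Finally,
no non-zero combination of trees is a coboundary.
\end{proof}

Put $N=H(K(n)/\frp_n)=H(K(n))/\frp_n$. This is a $\frp_n$-module. We write
$N^t(S)$ for its part with $t$ trivalent vertices and support $S$. This space is
finite-dimensional and does not depend on $n$.

\begin{lem}\label{lem:support}
If $|S|>t$, then $N^t(S)=0$.
\end{lem}
\begin{proof}
Let $P\in K^t(n)$ be closed, with support $S=\{1,\ldots,s\}$, $s>t$. A connected
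diagram that is not a tree has at most $t$ legs. So $P$ is a combination of
trees, each with $t+2$ legs. By Lemma \ref{lem:braid}, we may subtract an element
of $\frf_s$ with support $S$ and assume $P\in T_s^2$. We claim that then $P=0$.
This is clear unless $s=t+1$. It is also clear for $t=0$, since $x_{11}=0$.

Let $s=t+1\ge2$. Each tree in $P$ has two legs of color $s$ and one leg of every
other color. By IHX, $P$ is a combination of the combs $P_\sigma$
($\sigma\in\frS_t$), in which the legs $\sigma(1),\ldots,\sigma(t)$ are attached
in this order to the path between the two legs of color $s$. Reversing $\sigma$
changes $P_\sigma$ at most by a sign, so we let $\sigma$ run over representatives
modulo reversal. Up to sign, $\partial P_\sigma$ is the wheel with legs
$s,\sigma(1),\ldots,\sigma(t)$ in cyclic order.

It remains to see that these wheels are linearly independent. The weight system
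of $\mathfrak{gl}_\nu$ sends the wheel, up to sign, to the multilinear form
$\tr(\ad X_s\ad X_{\sigma(1)}\cdots\ad X_{\sigma(t)})$. This equals
\[\nu\bigl(\tr(X_sX_{\sigma(1)}\cdots X_{\sigma(t)})
+(-1)^s\tr(X_sX_{\sigma(t)}\cdots X_{\sigma(1)})\bigr)\]
plus products of two traces of non-empty words. For $\nu\ge s$ the multilinear
products of traces are linearly independent, and the claim follows. (If $t=1$,
the two displayed terms are equal and do not cancel.)
\end{proof}

\begin{lem}\label{lem:low}
The elements $\tau_i$ are closed and central in $K(n)$. We have $N^0=N^2=0$, and
$\tau_1,\ldots,\tau_n$ is a basis of $N^1$.
\end{lem}
\begin{proof}
We have $\partial\tau_i=3\beta_{ii}=0$. By \eqref{eq:bracket}, a bracket with
$\tau_i$ contains the factor $f_{abc}f_{ade}\theta_i^c\theta_i^d\theta_i^e$, which
vanishes by the Jacobi identity. Every diagram in $\frp_n$ has at least two
colors. So the assertions on $N^0$ and $N^1$ follow from Lemma \ref{lem:support}.

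The space $K^2(n)$ is spanned by the bubbles, which are coboundaries by
\eqref{eq:small}, and by the trees
\[w(ij|kl)=f_{abe}f_{cde}\,\theta_i^a\theta_j^b\theta_k^c\theta_l^d.\]
These trees are symmetric in $i,j$, symmetric in $k,l$, and symmetric in the two
pairs. They satisfy $w(ij|kl)+w(jk|il)+w(ki|jl)=0$. Hence $w(ii|ij)=0$ for all
$i,j$, and $w(ii|jj)=-2w(ij|ij)$. By Lemma \ref{lem:support} we need only consider
supports with at most two elements, and there only $w(ii|jj)$ with $i\ne j$
remains. This tree is not closed. Indeed, under the weight system of
$\mathfrak{so}_3$, with $f_{abc}$ the Levi-Civita symbol, its differential
becomes $2(y_{ijj}+y_{iij})\ne0$.
\end{proof}

Let $\Lambda(\tau)=\Lambda(\tau_1,\ldots,\tau_n)$, and let $M$ be the ideal of
$\Sym N$ generated by the $N^t$ with $t\ge2$. By Lemma \ref{lem:low},
\begin{equation}\label{eq:split}
\Sym N=\Lambda(\tau)\oplus M
\end{equation}
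as $\frp_n$-modules, the action on $\Lambda(\tau)$ is trivial, and $M^t=0$ for
$t\le2$. The part $M^t(S)$ with support $S$ is finite-dimensional, and by Lemma
\ref{lem:support} it vanishes for $|S|>t$. On $Z(n)\otimes M$ we consider the
Koszul differential
\[\delta=\sum_{i<j}D_{ij}\otimes\ad x_{ij}.\]
From now on we take $n>2d+t$.

\begin{prop}\label{prop:bounds}
Let $e_t(d)$ be the dimension of the space of $\frS_n$-invariant elements
$F\in Z(n)\otimes M^t$ of degree $d$ with $\delta F=0$. Then
\[b_t(d)\le h_t(d)\le b_t(d)+e_t(d).\]
\end{prop}
\begin{proof}
We first prove the lower bound. The elements of
$Z(n)\otimes\Lambda(\tau)\subset C(n)$ are closed, by Lemma \ref{lem:low} and the
proof of Theorem \ref{thm:top}. Let $\pi\colon C(n)\to\Q[x]\otimes\Lambda(\tau)$
be the algebra homomorphism that fixes the $x_{ij}$ and the $\tau_i$, and kills
the other tripods and all connected diagrams with $t\ge2$. In each term of a
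coboundary, consider the component containing the new vertex. Either it has
$t\ge2$, or it is a tripod obtained by joining two chords, and then it has at
least two colors. Thus $\pi\circ\partial=0$, and $Z(n)\otimes\Lambda(\tau)$ embeds
in $H(C(n))$. Taking coinvariants gives $b_t(d)\le h_t(d)$.

For the upper bound, filter $C(n)=\Sym K(n)$ by the number of factors that do not
lie in $\frp_n$. The associated graded complex is
\[\Sym(\frp_n)\otimes\Sym\bigl(K(n)/\frp_n\bigr),\]
the Chevalley--Eilenberg complex of $\frp_n$ with coefficients in the second
factor. Filter this complex in turn by the degree $d$ of the second factor. The
part of the differential that preserves this degree is the sum of the
differentials of the two factors. Its cohomology is $Z(n)\otimes\Sym N$, by Koszul
duality. The part that raises this degree by exactly one is the action of the
chords, that is, $\sum D_{ij}\otimes\ad x_{ij}$. By \eqref{eq:split}, the $E_2$-page
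is therefore
\[\bigl(Z(n)\otimes\Lambda(\tau)\bigr)\oplus H\bigl(Z(n)\otimes M,\delta\bigr).\]
Both filtrations are $\frS_n$-equivariant and finite in each degree $d$, and
coinvariants of $\frS_n$ agree with invariants. This gives the upper bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:next}}
For $t\le2$ we have $M^t=0$, so $h_t(d)=b_t(d)$ by Proposition \ref{prop:bounds}.

For $t=1$, the space in \eqref{eq:b} is spanned by $u_1^{d-2}$. This corresponds to
the Lie monomial $\varphi=[\cdots[z_1,z_2],\ldots,z_{d-1}]$, and $\tau_1z(\varphi)$
is the element in the statement.

For $t=2$, the representations $\Pois_0(2)$ and $\Pois_1(2)$ are the trivial and
the sign representation. Hence $b_2(d)$ is the dimension of the antisymmetric
polynomials of degree $d-4$ in $u_1,u_2$, plus that of the symmetric polynomials
of degree $d-5$. Each of these is $\lfloor(d-3)/2\rfloor$ for $d\ge3$, and zero for
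$d<3$. \qed

\subsection{Proof of Theorem \ref{thm:asymp}}
Fix $t\ge2$ and put $S=\{1,\ldots,t\}$. Lemmas \ref{lem:coinv} and
\ref{lem:support} alone give $e_t(d)=O(d^{t-1})$. To gain one more power of $d$, we
shall turn the condition $\delta F=0$ into a first order differential equation in
$u_1,\ldots,u_t$. The following lemma says that its symbol is generically
injective. Take an extra color $0$, and for $i\in S$ put
\[I_i=\ad x_{i0}\colon M^t(S)\longrightarrow M^{t+1}(S\cup\{0\}).\]

\begin{lem}\label{lem:symbol}
There are non-zero $q_1,\ldots,q_t\in\Q$ such that $\sum_iq_iI_i$ is injective.
\end{lem}
\begin{proof}
Let $B\subset S$ have $r\ge2$ elements, and let $i\in B$. We first show that
$\ad x_{i0}$ is injective on $N^r(B)$. A connected diagram with $r$ trivalent
vertices and support $B$ is either a tree, or has Betti number one and legs of
distinct colors. In the second case it is a combination of wheels by IHX, and a
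wheel is the coboundary of a comb up to sign. So every class in $N^r(B)$ is
represented by a closed combination $P$ of trees. By Lemma \ref{lem:braid} we may
take $P\in T_i^2$.

Then $[x_{i0},P]$ also lies in $T_i^2$. If its class in $N$ vanishes, it lies in
the braid Lie algebra, and hence it is zero by Lemma \ref{lem:braid}. Let
$P_i=\partial P/\partial\theta_i$. This is a combination of rooted trees, that is,
an element of the free graded Lie algebra on the $\theta_j$. By
\eqref{eq:bracket},
\[[x_{i0},P]=\pm\,\theta_0^a\,[\theta_i,P_i]^a,\]
so $[\theta_i,P_i]=0$. Expand $P_i$ in the free associative algebra. Each of its
words contains a letter other than $\theta_i$, because $r\ge2$. If $P_i\ne0$, take
a word $v$ in it that begins with the largest number of letters $\theta_i$. Then
$\theta_iv$ occurs in $\theta_iP_i$ but not in $P_i\theta_i$, a contradiction. Thus
$P_i=0$. Since $\theta_i^aP_i^a$ is obtained from $P$ by multiplying each tree by
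its number of legs of color $i$, we get $P=0$.

It follows that $\sum_{i\in B}q_i\ad x_{i0}$ is injective on $N^r(B)$ for all
$(q_i)$ in a non-empty Zariski open set. Choose non-zero $q_1,\ldots,q_t$ that
have this property for all $B$ at once.

By Lemma \ref{lem:support}, $M^t(S)$ is the direct sum of the spaces
$\bigotimes_{B\in\Pi}N^{|B|}(B)$, where $\Pi$ runs over the partitions of $S$ with
a block of at least two elements. The same description holds for
$M^{t+1}(S\cup\{0\})$. Given $\Pi$, choose such a block $B$, and let $\Pi'$ be
obtained by adding $0$ to $B$. The component of $\sum_iq_iI_i$ in the summand
$\Pi'$ depends only on the summand $\Pi$. There it is, up to sign, the tensor
product of $\sum_{i\in B}q_i\ad x_{i0}$ with identity maps, and so it is injective.
\end{proof}

\begin{prop}\label{prop:error}
We have $e_t(d)=O(d^{t-2})$.
\end{prop}
\begin{proof}
Let $F$ be as in Proposition \ref{prop:bounds}, and write $F=\sum_{S'}F_{S'}$ with
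$F_{S'}\in Z(n)\otimes M^t(S')$. By invariance and Lemma \ref{lem:coinv}, the
components with $|S'|<t$ range over a space of dimension $O(d^{t-2})$. The
components with $|S'|=t$ are determined by $F_S$. This is
$\frS_{n-t}$-invariant, so it is determined by its class in the coinvariants.
Using Lemma \ref{lem:coinv}, we write that class as
\[\sum_m m\otimes g_m,\qquad g_m\in\Q[u_1,\ldots,u_t]\otimes M^t(S),\]
where $m$ runs over a monomial basis of $\bigoplus_r\Pois_r(t)$. Each $g_m$ involves
a bounded number of polynomial degrees, all at most $d$.

Put $\ell=\sum_iq_iu_i$, with $q_i$ as in Lemma \ref{lem:symbol}. To require that
all $g_m$ be divisible by $u_1\cdots u_t\,\ell$ imposes $O(d^{t-2})$ linear
conditions. So it suffices to show that this requirement forces all $g_m$ to vanish.

Let $j>t$. The part of $\delta F$ with support $S\cup\{j\}$ in the second factor
comes only from $F_S$ and from the components
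$F_{(S\setminus\{k\})\cup\{j\}}=(k\,j)F_S$, $k\in S$. Hence
\begin{equation}\label{eq:cycle}
\Bigl(1+\sum_{k\in S}(k\,j)\Bigr)\sum_{i\in S}(D_{ij}\otimes\ad x_{ij})F_S=0.
\end{equation}
In the first factor, set all variables $x_{j*}$ equal to zero, which gives an
element of the space $Z$ for the remaining $n-1$ colors, and then replace all
letters outside $S$ by $\xi$. In the second factor, rename $j$ as $0$. Finally sum
over $j>t$. The operation that we have now applied to $F_S$ is
$\frS_{n-t}$-invariant. So we may compute it on the elements $z(\varphi)$, where
$\varphi$ is a forest of the shape \eqref{eq:basis} whose leaves $\xi$ are numbered
$t+1,\ldots,n$. By the divisibility, only forests with $e_1,\ldots,e_t\ge1$ occur.

Consider first the terms of \eqref{eq:cycle} without a transposition. If the leaf
$j$ is isolated in $\varphi$, then $D_{ij}z(\varphi)=0$. Otherwise the factor of
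$z(\varphi)$ at the parent of $j$ vanishes when $x_{j*}=0$, so $D_{ij}$ must act on
this factor. It gives $1$ if $j$ is one of the $e_i$ leaves $\xi$ of
$z_i^{(e_i)}$, and $0$ if not. The remaining factors are those of the forest with
the leaf $j$ deleted. After summation over $j$, these terms act on $g_m$ as
$\sum_iI_i\,\partial/\partial u_i$.

Next consider the terms with the transposition $(k\,j)$. Here we set $x_{k*}=0$
in $D_{ij}z(\varphi)$ and then rename $j$ as $k$. Since $e_k\ge1$, the factor of
$z(\varphi)$ at the parent of the leaf $k$ is $x_{kj'}$ for a single $j'>t$. So the
result is zero unless $i=k$ and $j=j'$. In that case the leaf $k$ is deleted and
$j'$ takes its place, which lowers $e_k$ by one. These terms therefore act on $g_m$
as $I'_k/u_k$, where $I'_k\colon M^t(S)\to M^{t+1}(S\cup\{0\})$ is the linear map
$(k\,0)\circ I_k$.

We have shown that, for each $m$,
\begin{equation}\label{eq:pde}
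\sum_{i=1}^t\Bigl(I_i\,\frac{\partial g_m}{\partial u_i}
+I'_i\,\frac{g_m}{u_i}\Bigr)=0.
\end{equation}
Suppose $g_m\ne0$, and write $g_m=\ell^rg$ with $r\ge1$ and $g$ not divisible by
$\ell$. As $t\ge2$ and all $q_i$ are non-zero, $\ell$ is prime to each $u_i$, so
$g$ is divisible by each $u_i$. Dividing \eqref{eq:pde} by $\ell^{r-1}$, we find
\[r\Bigl(\sum_iq_iI_i\Bigr)g\equiv0\pmod\ell.\]
By Lemma \ref{lem:symbol}, $g$ is divisible by $\ell$. This is a contradiction.
\end{proof}

Propositions \ref{prop:bounds} and \ref{prop:error} give the first assertion of
Theorem \ref{thm:asymp}. For the second, we compute \eqref{eq:b} by characters. The
space $\Q[u_1,\ldots,u_t]_k$ has dimension $k^{t-1}/(t-1)!+O(k^{t-2})$. A
permutation other than the identity fixes only $O(k^{t-2})$ of its monomials.
Since $\sum_r\dim\Pois_r(t)=t!$, we obtain
\[b_t(d)=\frac1{t!}\cdot t!\cdot\frac{d^{t-1}}{(t-1)!}+O(d^{t-2}).\]
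This completes the proof of Theorem \ref{thm:asymp}. \qed

\section{Classes from diagrams of one color}\label{sec:one}
The error term in Theorem \ref{thm:asymp} cannot simply be dropped. This follows
from the diagrammatic form of the classical fact that invariant chains of a Lie
algebra are cycles.

\begin{prop}\label{prop:one}
The space $(J_d(m)\otimes\sgn)_{\frS_m}$ of diagrams of degree $d$ with $m$
antisymmetric legs is a direct summand of $H^\st_m(A_d)$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:model} and the decomposition by supports, it is enough
to show that $\partial=0$ on $C(1)$. Put
$L_a=f_{abc}\,\theta_1^c\,\partial/\partial\theta_1^b$. Since $f_{aba}=0$, formula
\eqref{eq:partial} can be written as
$\partial=\frac12(\partial/\partial\theta_1^a)\circ L_a$. Now $L_aP$ is the sum of
the diagrams obtained by attaching a new edge to each leg of $P$ in turn, and
this sum vanishes by AS and IHX.
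\end{proof}

\begin{rem}
The wheel with three legs of one color is non-zero, as the weight system of
$\mathfrak{so}_3$ shows. Hence $h_3(3)\ge1$, whereas $b_3(3)=0$. More generally,
the antisymmetric diagrams with three legs form Vogel's algebra \cite{Vo}. So a
determination of $H^\st_*(A_d)$ in all degrees, which we do not attempt, has to
take that algebra into account.
\end{rem}

\end{document}
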